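\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem*{iprob*}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand*{\ZZ}{\mathbf{Z}}
\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\NN}{\mathbf{N}}
\newcommand*{\se}{\subseteq}
\newcommand*{\inv}{^{-1}}
\newcommand*{\BS}{\mathrm{BS}(1,2)}

\title{Amenability and fixed rays in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group has Furstenberg's Tychonoff property if it preserves a ray in every compactly based cone on which it acts. This is far more restrictive than amenability. We prove that every countable amenable group nevertheless embeds in a two-generator Tychonoff group, and in a countable group that fixes a non-zero vector in every such cone.

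The proof rests on a covering criterion for amenability. We deduce a characterization of amenability by invariant vector pricings. We also show that Tychonoff groups do not form a Borel class.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Fixing a ray}
Let a group $G$ act linearly on a convex cone with a compact base. If the base is preserved, then $G$ acts affinely on a compact convex set and amenability provides a fixed point. In general, the action on the base is only \emph{projective}, and a fixed point corresponds to an invariant ray.

Following Furstenberg~\cite{Furstenberg65}, a (discrete) group is \textbf{Tychonoff} if such a ray always exists. We call it \textbf{strictly Tychonoff} if there is always a non-zero fixed vector. Equivalently, it is Tychonoff and has no non-zero homomorphism to $\RR$.

\medskip
Tychonoff groups are amenable, and the converse fails badly. Nilpotent groups are Tychonoff~\cite{Conze-Guivarch}, but the infinite dihedral group is not; linear groups were treated by Starkov~\cite{Starkov}. Grigorchuk~\cite{Grigorchuk98} found a general obstruction: \emph{every infinite finitely generated Tychonoff group maps onto $\ZZ$}. This excludes all infinite finitely generated groups that are simple or torsion. It also shows that a finitely generated strictly Tychonoff group is finite. As far as we know, all discrete Tychonoff groups found so far are elementary amenable.

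One might therefore expect that fixed points for projective actions force much more algebraic structure than fixed points for affine actions. Our main result is that at the level of subgroups they force nothing more.

\begin{ithm}\label{ithm:main}
For a countable group $H$, these three conditions are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $H$ is amenable.
\item $H$ embeds in a Tychonoff group $\Gamma$ generated by two elements.
\item $H$ embeds in a countable strictly Tychonoff group.
\end{enumerate}
In \textup{(ii)}, one can arrange that $H$ is a direct factor of its normal closure and, if $H$ is finitely generated, that the embedding is bi-Lipschitz for the word metrics.
\end{ithm}

Thus there are finitely generated Tychonoff groups that are not elementary amenable, nor even subexponentially amenable (take for $H$ the Basilica group~\cite{Bartholdi-Virag}). They can contain infinite finitely generated torsion groups~\cite{Grigorchuk84} or simple groups~\cite{Juschenko-Monod} as undistorted subnormal subgroups.

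The statement is sharp in two respects. By Grigorchuk's theorem, the group in~(iii) cannot be finitely generated when $H$ is infinite. And in general $H$ cannot be made normal in $\Gamma$, see Section~\ref{sec:obstructions}.

\subsection{Motivation: invariant pricings}
Monod~\cite{Monod_pricing} has generalized conditional probabilities to ordered vector spaces $V$. A \textbf{vector pricing} is a map $r\colon V^+\times V^+\to[0,+\infty]$ with
\[
r(u+v,w)=r(u,w)+r(v,w),\qquad r(u,w)=r(u,v)\,r(v,w),\qquad r(u,u)=1.
\]
The first identity is required for $w\neq0$ and the second whenever the product makes sense. The pricing is \textbf{invariant} under a representation of $G$ if $r(gu,v)=r(u,v)$ for all $g,u,v$.

He proves that invariant pricings exist for all order-bounded representations on non-singular spaces exactly when $G$ has the fixed-point property for cones of~\cite{Monod_cones}. That property allows cones without a base but assumes a bounded orbit, whereas Furstenberg's assumes a compact base and no bound on orbits. Monod's property passes to subgroups and excludes free semigroups. Hence no group containing the lamplighter group can have it.

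The outcome is entirely different if we bound each group element separately instead of bounding orbits. Call a representation on $V$ \textbf{moderate} if for all $v\in V^+$ and $g\in G$ there is $\lambda>0$ with $gv\leq\lambda v$. A typical positive cone consists of all functions $v\geq0$ on $G$ that satisfy such Harnack inequalities, however fast they grow.

\begin{ithm}\label{ithm:pricing}
A group is strictly Tychonoff if and only if all its moderate representations admit an invariant vector pricing.

Consequently, a countable group is amenable if and only if it is contained in a countable group all of whose moderate representations admit an invariant vector pricing.
\end{ithm}

Here is a dynamical consequence. For the group in Theorem~\ref{ithm:main}(iii), every continuous real cocycle over every action on a non-empty compact space has a conformal measure (Example~\ref{exam:measures}). For general amenable groups the existence of such measures is a delicate matter~\cite{Christensen-Vaes}. Furstenberg's property also arises in the non-linear fixed-point theory of~\cite{MTT}. We do not address the conjecture of~\cite{Monod_pricing} on supramenability, which concerns Monod's property.

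\subsection{Covering F{\o}lner sets}
The familiar way to force a subgroup to fix a vector is to distort it, as happens to $\langle a\rangle$ in the Baumslag--Solitar group
\[
\BS=\langle a,b\mid bab\inv=a^2\rangle.
\]
This cannot prove Theorem~\ref{ithm:main}. If $H$ has exponential growth, then by counting, no finitely generated overgroup has a word length that is sublinear on $H$.

We use distortion for another purpose. A F{\o}lner set $F$ is almost as large as its neighbourhood $AF$, but it may take very many translates of $F$ to \emph{cover} $AF$. In high Cartesian powers, the number of translates needed per coordinate has a universal bound. We write $Y^{\times N}$ for the $N$-th Cartesian power of a set $Y$.

\begin{ithm}\label{ithm:cover}
A group $H$ is amenable if and only if for every non-empty finite set $A\se H$ there are non-empty finite sets $F,U\se H$ with the following property. For all sufficiently large $N$ there is $D\se U^{\times N}$ such that
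\[
(AF)^{\times N}\se D\cdot F^{\times N}\qquad\text{and}\qquad |D|\leq 9^N.
\]
\end{ithm}

A group of exponential growth has room for $9^N$ prescribed elements in a ball of radius $O(N)$, with a constant independent of $A$. We shall make the elements of $D$ that short, and leave $H$ undistorted.

\subsection{Recognizing Tychonoff groups}
Theorem~\ref{ithm:main} determines the countable subgroups of Tychonoff groups. One could still hope to recognize the Tychonoff groups themselves by a criterion like F{\o}lner's, quantifying only over finite configurations. Any such criterion defines a Borel subset of the space of marked countable groups, that is, of normal subgroups of the free group of countable rank. There is none.

\begin{ithm}\label{ithm:Borel}
The Tychonoff groups do not form a Borel subset, nor even an analytic subset, of the space of marked countable groups. This remains true for solvable groups of derived length at most three.
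\end{ithm}

The finitely generated groups that we construct all have exponential growth, which leaves the following open.

\begin{iprob*}
Is there a finitely generated Tychonoff group of intermediate growth?
\end{iprob*}

\subsection*{Organization}
Section~\ref{sec:prelim} collects classical facts on cones. Section~\ref{sec:cover} proves Theorem~\ref{ithm:cover} and turns coverings into fixed vectors. Section~\ref{sec:embed} constructs the groups of Theorem~\ref{ithm:main}. Theorems~\ref{ithm:pricing} and~\ref{ithm:Borel} are proved in Sections~\ref{sec:pricing} and~\ref{sec:Borel}.

\section{Preliminaries}\label{sec:prelim}
We write $e$ for the identity and $[x,y]=xyx\inv y\inv$. Given a group $K$ and a set $X$, the group of all maps $X\to K$ is $K^X$ and the subgroup of finitely supported maps is $K^{(X)}$. In a finitely generated group, $|g|$ is the word length and $B(\rho)$ the ball of radius $\rho$, for a fixed finite symmetric generating set.

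\subsection{Cones}
A \textbf{compactly based cone} is a convex cone $C$ in a Hausdorff locally convex real vector space $E$, together with a continuous linear form $\varphi$ that is strictly positive on $C\smallsetminus\{0\}$, such that
\[
C_1=\{x\in C:\varphi(x)=1\}
\]
is non-empty and compact. Since $C_1$ is bounded, a net in $C$ tends to zero as soon as its image under $\varphi$ does. It follows that $C$ is closed. Moreover $C\cap(-C)=\{0\}$.

A \textbf{$G$-cone} is a compactly based cone with an action of $G$ by continuous linear maps of $E$ that preserve $C$. Thus $G$ is Tychonoff if every $G$-cone contains an invariant ray. For $g\in G$ we set
\[
\|g\|=\max_{x\in C_1}\varphi(gx).
\]
Then $\varphi(gx)\leq\|g\|\varphi(x)$ for all $x\in C$, and $\|gh\|\leq\|g\|\,\|h\|$.

\begin{exam}\label{exam:measures}
Let $G$ act by homeomorphisms on a non-empty compact Hausdorff space $X$. Let $\Omega\colon G\times X\to\RR$ be a continuous cocycle: $\Omega(gh,x)=\Omega(g,hx)+\Omega(h,x)$. The positive Radon measures on $X$, with the weak-* topology and the total mass as $\varphi$, form a $G$-cone under
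\[
(g\nu)(\psi)=\int_X\psi(gx)\exp\Omega(g,x)\,d\nu(x)\qquad(\psi\in C(X)).
\]
The fixed points in the base are the \textbf{conformal measures} of $\Omega$.
\end{exam}

\begin{defi}
A subgroup $K\leq G$ is \textbf{pinned in $G$} if every $G$-cone contains a non-zero $K$-fixed vector.
\end{defi}

This property persists if we shrink $K$ or enlarge $G$. A group is strictly Tychonoff when it is pinned in itself. The next facts are classical~\cite{Furstenberg65,Conze-Guivarch}.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item If every finitely generated subgroup of $K$ is pinned in $G$, then so is $K$.
\item Locally finite groups are strictly Tychonoff.
\item Let $K$ be normal and pinned in $G$. If $G/K$ is Tychonoff, or strictly Tychonoff, then so is $G$.
\item Abelian groups are Tychonoff.
\end{enumerate}
\end{lem}

\begin{proof}
Point (i) follows from the compactness of $C_1$. It reduces (ii) to finite groups, where we sum over an orbit. For (iii), the $K$-fixed vectors of a $G$-cone form a $G/K$-cone.

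For (iv), compactness and Zorn's lemma allow us to assume that $C$ has no smaller non-zero closed invariant subcone. Given $g\in G$, the Schauder--Tychonoff theorem applied to $x\mapsto gx/\varphi(gx)$ provides an eigenvector of $g$ in $C_1$. The corresponding eigenspace is closed and $G$-invariant, hence contains $C$. Thus every $g$ acts on $C$ as a scalar.
\end{proof}

\subsection{Two obstructions}\label{sec:obstructions}
We justify the remarks on sharpness; they are not needed later.

The infinite dihedral group $D_\infty$ acts on the positive quadrant of $\RR^2$ by $(x,y)\mapsto(2x,y/2)$ and $(x,y)\mapsto(y,x)$, without invariant ray. Suppose that $D_\infty$ is normal in a group $\Gamma$. The image of $\Gamma$ in $\mathrm{Aut}(D_\infty)\cong D_\infty$ contains the inner automorphisms and hence is infinite dihedral. Therefore $\Gamma$ is not Tychonoff.

Next, here is a proof of Grigorchuk's theorem. Let $G$ be infinite with a finite symmetric generating set $S$ and let $\lambda>|S|$. Consider the functions $u\geq0$ on $G$ such that
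\[
\max_{s\in S}u(xs)\ \leq\ \lambda u(x)\ \leq\ \sum_{s\in S}u(xs)\qquad(x\in G).
\]
One of them is $\lambda^{-\beta}$, where $\beta$ is a pointwise limit of the functions $x\mapsto|g_nx|-|g_n|$ for a sequence with $|g_n|\to\infty$. They form a $G$-cone under left translation, for the pointwise topology and $\varphi(u)=u(e)$. An invariant ray contains a homomorphism $u\colon G\to\RR_{>0}$, which is non-trivial because $\lambda>|S|$.

\section{Coverings vs fixed vectors}\label{sec:cover}
\subsection{The covering criterion}
We first obtain a fractional covering. We use symmetric F{\o}lner sets, which go back to Namioka~\cite{Namioka}, and the standard extraction of a subgraph of large minimal degree.

\begin{lem}\label{lem:fractional}
Let $A$ be a non-empty finite subset of an amenable group $H$. There are non-empty finite sets $F,U\se H$ such that
\[
\big|\{u\in U: z\in uF\}\big|\geq\tfrac18|U|\qquad\text{for every }z\in AF.
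\]
\end{lem}

\begin{proof}
Choose a finitely supported probability measure $\mu$ on $H$ with $\sum_{a\in A}\|a\mu-\mu\|_1<1$. The same inequality holds for the symmetric measure $\nu=\mu*\check\mu$, where $\check\mu(g)=\mu(g\inv)$. Integrating over the level sets of $\nu$, we find one of them, $\Sigma$, with $\sum_{a\in A}|a\Sigma\mathbin{\triangle}\Sigma|<|\Sigma|$. Thus $\Sigma$ is non-empty, finite and symmetric, and $U=A\Sigma$ satisfies $|U|\leq2|\Sigma|$.

By amenability again, there is a finite set $Y$ for which more than $\frac12|\Sigma|\,|Y|$ ordered pairs $(y,y')\in Y\times Y$ satisfy $y'\in\Sigma y$. As long as the current set has a point $y$ such that it contains fewer than $\frac14|\Sigma|$ points of $\Sigma y$, remove one such $y$. Since $\Sigma$ is symmetric, each removal destroys fewer than $\frac12|\Sigma|$ of these pairs. The process therefore stops at a non-empty set $F$, and
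\[
|\Sigma y\cap F|\geq\tfrac14|\Sigma|\qquad\text{for every }y\in F.
\]
Let $z=ay$ with $a\in A$ and $y\in F$. At least $\frac14|\Sigma|$ elements $g\in\Sigma$ satisfy $g\inv y\in F$. They give distinct elements $u=ag$ of $U$ with $z\in uF$.
\end{proof}

The passage from a fractional covering to a covering of a high power is a random coding argument, compare McEliece--Posner~\cite{McEliece-Posner}.

\begin{proof}[Proof of Theorem~\ref{ithm:cover}]
Suppose that $H$ is amenable and take $F,U$ from Lemma~\ref{lem:fractional}. If $d$ is uniformly distributed in $U^{\times N}$, then any given point of $(AF)^{\times N}$ lies in $dF^{\times N}$ with probability at least $8^{-N}$. Let $D$ be the set of values of $9^N$ independent samples. The probability that $DF^{\times N}$ fails to contain $(AF)^{\times N}$ is at most
\[
|AF|^N\,(1-8^{-N})^{9^N}\ \leq\ |AF|^N\exp\big(-(9/8)^N\big),
\]
which is less than one for all large $N$.

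Conversely, the covering implies $|AF|\leq9|F|$. Apply this to $A=S^n$, where $S\ni e$ is any finite set. One of the sets $Y=S^iF$ with $0\leq i<n$ satisfies $|SY|\leq9^{1/n}|Y|$. This is F{\o}lner's condition.
\end{proof}

\subsection{Confinement}
In the next definition, the point is that $t$ and $c$ do not depend on $n$.

\begin{defi}
Let $\Gamma$ be a finitely generated group. A finite symmetric set $S\ni e$ is \textbf{confined} in $\Gamma$ if there are $t\in\Gamma$ and $c>0$ as follows. For every $n\geq1$ there are an integer $N\geq1$ and a non-empty finite set $F\se\Gamma$ with
\begin{equation}\label{eq:confined}
(tS^n)^N F\se B(cN)\,F.
\end{equation}
\end{defi}

For instance, $\{e,a,a\inv\}$ is confined in $\BS$, with $t=e$ and $F=\{e\}$. The following is a weighted form of the classical argument that derives invariant measures from subexponential growth, compare~\cite{Rosenblatt74,Monod_cones}.

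\begin{prop}\label{prop:confined}
If $S$ is confined in $\Gamma$, then $\langle S\rangle$ is pinned in $\Gamma$.
\end{prop}

\begin{proof}
Let $C$ be a $\Gamma$-cone and fix $x\in C_1$. For non-empty finite sets $Y\se\Gamma$, put
\[
m(Y)=\sum_{y\in Y}\varphi(yx)>0,\qquad\text{and let}\qquad\theta=\inf_Y\frac{m(SY)}{m(Y)}\geq1.
\]
We have $m(gY)\leq\|g\|\,m(Y)$ for all $g\in\Gamma$. Writing $M=\sum_{g\in B(1)}\|g\|\geq1$, we deduce
\[
m(tS^nY)\geq\frac{\theta^n}{\|t\inv\|}\,m(Y)\qquad\text{and}\qquad m\big(B(\rho)Y\big)\leq M^\rho\,m(Y).
\]
Iterate the first inequality $N$ times and use~\eqref{eq:confined}. After cancelling $m(F)$ and taking $N$-th roots, we obtain $\theta^n\leq\|t\inv\|\,M^c$. As $n$ is arbitrary, $\theta=1$.

Choose sets $Y_j$ with $m(SY_j)/m(Y_j)\to1$ and define
\[
v_j=\frac1{m(Y_j)}\sum_{y\in Y_j}yx\ \in C_1,\qquad w_j=\frac1{m(Y_j)}\sum_{y\in SY_j}yx.
\]
Then $w_j-sv_j\in C$ for all $s\in S$. In particular $w_j-v_j\in C$, and this vector tends to zero because $\varphi(w_j-v_j)\to0$. Let $v\in C_1$ be a cluster point of $(v_j)$. Since $C$ is closed, $v-sv\in C$ for all $s\in S$. By symmetry of $S$ we also have $sv-v=s(v-s\inv v)\in C$. Hence $sv=v$.
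\end{proof}

\section{Embeddings}\label{sec:embed}
\subsection{Enlargements}
A \textbf{length} on a group $K$ is a function $\ell\colon K\to[0,+\infty)$ with $\ell(e)=0$, $\ell(g\inv)=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. It may vanish on non-trivial elements. Lengths, and conditions (E1) and (E2) below, serve only for the last sentence of Theorem~\ref{ithm:main}.

\begin{defi}
Let $K$ be a countable amenable group with a length $\ell$. An \textbf{enlargement} of $K$ is a countable amenable group $K^*\geq K$, with a length extending $\ell$ and still denoted by $\ell$, such that:
\begin{enumerate}[label=\normalfont(E\arabic*)]
\item the distinct conjugates of $K$ in $K^*$ generate their direct sum;
\item the normalizer of $K$ in $K^*$ acts on $K$ by inner automorphisms.
\end{enumerate}
\end{defi}

Both conditions hold when $K^*$ is a subgroup of $K^X\rtimes\mathrm{Sym}(X)$ and $K$ is the factor at one point of $X$.

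\begin{lem}\label{lem:enlarge}
An enlargement of an enlargement of $H$ is an enlargement of $H$. So is the union of a sequence of successive enlargements.
\end{lem}

\begin{proof}
Let $H\leq K\leq K^*$ be successive enlargements; we can assume $H\neq\{e\}$. Fix $g_0\in K^*$. By (E2), the groups $gHg\inv$ with $gKg\inv=g_0Kg_0\inv$ are the images under conjugation by $g_0$ of the $K$-conjugates of $H$. They generate their direct sum inside $g_0Kg_0\inv$, and (E1) for $H\leq K^*$ follows. If $g$ normalizes $H$, then $K\cap gKg\inv\neq\{e\}$ and hence $g$ normalizes $K$. It acts on $K$ like an element of $K$ that normalizes $H$, whence (E2).

For unions, note that each instance of (E1) or (E2) involves only finitely many conjugating elements.
\end{proof}

\subsection{Making room}
Our first enlargement provides Cartesian powers and commutators. It is an Eilenberg swindle.

\begin{lem}\label{lem:room}
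Every countable amenable group $K$ with a length has an enlargement $P$ with the following properties.
\begin{enumerate}[label=\normalfont(P\arabic*)]
\item Every $p\in P$ can be written as
\[
p=[\iota_1\iota_2\iota_3\iota_4,\ \iota_5]\;[\iota_6\iota_7\iota_8\iota_9,\ \iota_{10}]
\]
with involutions $\iota_i\in P$ such that $\ell(\iota_i)\leq\ell(p)$.
\item For every finitely generated $Q\leq P$ there is $t\in P$ with $\ell(t)=0$ such that for all $N$ the map
\[
\Theta\colon Q^{\times N}\to P,\qquad\Theta(q_0,\ldots,q_{N-1})=\prod_{i=0}^{N-1}t^{-i}q_it^i
\]
is a homomorphism with $\ell\big(\Theta(q_0,\ldots,q_{N-1})\big)=\max_i\ell(q_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the involutions $\sigma=(0\,1)(2\,3)\cdots$ and $\tau=(1\,2)(3\,4)\cdots$ of $\NN=\{0,1,\ldots\}$. They preserve the group $\widetilde K\leq K^\NN$ of eventually $2$-periodic sequences. This group is countable and amenable because $\widetilde K/K^{(\NN)}\cong K\times K$. Set
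\[
K'=\widetilde K\rtimes\langle\sigma,\tau\rangle,\qquad\ell(\phi\pi)=\max_i\ell(\phi(i))\quad\big(\phi\in\widetilde K,\ \pi\in\langle\sigma,\tau\rangle\big),
\]
and identify $K$ with the factor at $0$. Then $K'$ is an enlargement of $K$. We let $P$ be the union of $K\leq K'\leq K''\leq\cdots$.

Given $k\in K$, define $\alpha=(k,e,k,e,\ldots)$ and $\beta=(e,k,e,k,\ldots)$. Both have length $\ell(k)$, and
\[
[\alpha,\sigma]=(k,k\inv,k,k\inv,\ldots),\qquad[\beta,\tau]=(e,k,k\inv,k,\ldots).
\]
Therefore
\[
k=[\alpha,\sigma]\,[\beta,\tau]=(\alpha\sigma\alpha\inv)\,\sigma\,(\beta\tau\beta\inv)\,\tau.
\]
The last expression is a product of four involutions of length at most $\ell(k)$. Applying it to $\alpha$ and $\beta$ at the next stage $K''$, and substituting in the middle expression, we obtain (P1) for $k$. The same argument applies at every stage of the union.

For (P2), the group $Q$ lies in one stage; take $t=\sigma\tau$ in the next. The orbit of $0$ under $\sigma\tau$ is infinite, so that the groups $t^{-i}Qt^i$ lie in distinct factors.
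\end{proof}

We now transfer Theorem~\ref{ithm:cover} to $P$.

\begin{lem}\label{lem:trap}
Let $P$ be as in Lemma~\ref{lem:room} and let $S\ni e$ be a finite symmetric subset of $P$. There is $t\in P$ with the following property. For every $n\geq1$ there is $R\geq0$ such that for all sufficiently large $N$ there are non-empty finite sets $F,D\se P$ with
\[
(tS^n)^NF\se DF,\qquad|D|\leq9^N,\qquad\ell(d)\leq R\quad\text{for all }d\in D.
\]
\end{lem}

\begin{proof}
Take $t$ from (P2) for $Q=\langle S\rangle$. Apply Theorem~\ref{ithm:cover} to $A=S^n$ in the amenable group $Q$. This gives $F_0,U\se Q$ and, for large $N$, a set $D_0\se U^{\times N}$. The identity
\[
tq_{N-1}\cdots tq_1\,tq_0=t^N\,\Theta(q_0,\ldots,q_{N-1})
\]
shows $(tA)^N=t^N\Theta(A^{\times N})$. We can thus take $F=\Theta(F_0^{\times N})$, $D=t^N\Theta(D_0)$ and $R=\max_{u\in U}\ell(u)$.
\end{proof}

\subsection{Making words short}
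The second enlargement adapts the wreath product embeddings of Neumann--Neumann~\cite{Neumann} and Hall~\cite{Hall}. The idea of storing elements along a Sidon set in a metabelian group of exponential growth is due to Olshanskii--Osin~\cite{Olshanskii-Osin}. We store involutions only. This lets us extend lengths exactly and keeps the relevant quotient Tychonoff.

\medskip
Let $L$ be either $\ZZ=\langle a\rangle$ or $\BS$, with its standard generators. Set $z_0=0$. Inductively, let $z_i$ be the least positive integer not of the form $z_j+z_k-z_l$ or $(z_j+z_k)/2$ with $j,k,l<i$. Then $z_i\leq(i+1)^3$ and the differences $z_i-z_j$ with $i\neq j$ are pairwise distinct. Put
\[
x_i=a^{z_i}\in L,\qquad Z=\{x_i:i\geq0\},\qquad\rho_i=\min_{j\neq i}|x_ix_j\inv|.
\]
A non-trivial element of $L$ equals $x_ix_j\inv$ for at most one pair $(i,j)$. Consequently $\rho_i\to\infty$, and
\begin{equation}\label{eq:Sidon}
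|gZ\cap g'Z|\leq1\qquad\text{for }g\neq g'\text{ in }L.
\end{equation}
For $k\geq1$, let $R_k=\min\{\rho_i:i>10(k-1)\}$. This sequence is non-decreasing and unbounded.

Let $P$ be a countable group with a length. Call a sequence $(p_k)_{k\geq1}$ in $P$ \textbf{admissible} (for $L$) if it contains every element of $P$ and $\ell(p_k)\leq R_k$ for all $k$. Such sequences exist, since we can insert as many terms $e$ as we like.

\begin{prop}\label{prop:store}
Let $P$ be a countable amenable group with a length satisfying \textup{(P1)}, and let $(p_k)$ be admissible. There is an enlargement $\Gamma$ of $P$, generated by $L$ and an involution $f$, with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\Gamma$ has a normal subgroup $P^{(L)}$, and $\Gamma/P^{(L)}$ maps onto $L$ with locally finite kernel.
\item $\ell(\gamma)\leq|\gamma|$ for all $\gamma\in\Gamma$.
\item If $L=\BS$, then $|p_k|\leq c_0\log(k+1)$ for an absolute constant $c_0$.
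\end{enumerate}
Word lengths refer to $f$ and the standard generators of $L$.
\end{prop}

\begin{proof}
Write each $p_k$ as in (P1), with involutions $\iota_{k,1},\ldots,\iota_{k,10}$. Define $f\in P^L$ by
\[
f(x_{10(k-1)+j})=\iota_{k,j}\qquad(k\geq1,\ 1\leq j\leq10)
\]
and $f(x)=e$ at all other points, including $x_0=e$. Then $f^2=e$, and $\ell(f(x_i))\leq\rho_i$ for all $i$ by admissibility. Let $\Gamma=\langle f,L\rangle\leq P^L\rtimes L$, where $(g\phi g\inv)(x)=\phi(g\inv x)$. We identify $P$ with the factor at $e$.

The conjugate $f_i=x_i\inv fx_i$ takes the value $f(x_i)$ at $e$ and is supported in $x_i\inv Z$. All the sets $x_i\inv Z$ contain $e$. By~\eqref{eq:Sidon}, at most one $f_i$ is non-trivial at any given point other than $e$. Writing $m=10(k-1)$, we conclude that
\begin{equation}\label{eq:extract}
p_k=[f_{m+1}f_{m+2}f_{m+3}f_{m+4},\ f_{m+5}]\;[f_{m+6}f_{m+7}f_{m+8}f_{m+9},\ f_{m+10}].
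\end{equation}
Thus $\Gamma$ contains $P$, and hence $P^{(L)}$, which is normal. The kernel of $\Gamma\to L$ is generated by the involutions $gfg\inv$ with $g\in L$. They commute modulo $P^{(L)}$ by~\eqref{eq:Sidon}. This proves (i) and shows that $\Gamma$ is amenable. Conditions (E1) and (E2) hold because $P$ is a factor of the wreath product.

In $\BS$, binary expansion gives $|a^z|\leq1+3\log_2z$ for $z\geq1$. Hence $|f_i|=O(\log(i+1))$ for $i\geq1$, and (iii) follows from~\eqref{eq:extract}.

\smallskip
It remains to extend $\ell$. Consider words whose letters are elements $p\in P$, of weight $\ell(p)$, or generators of $\Gamma$ and their inverses, of weight one. Let $\ell^*(\gamma)$ be the infimum of the weights of the words representing $\gamma$. This is a length on $\Gamma$ which satisfies (ii), and $\ell^*\leq\ell$ on $P$. We must show that any word representing $p\in P$ has weight at least $\ell(p)$.

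Let $\phi_1,\phi_2,\ldots$ be the successive letters of the word that belong to $P\cup\{f\}$. Let $g_j\in L$ be the product of the letters from $L$ that precede $\phi_j$, and set $y_j=g_j\inv$. Then $p=\prod_jg_j\phi_jg_j\inv$, and evaluation at $e$ gives
\[
p=\prod_j\phi_j(y_j).
\]
Discard the indices with $y_j\notin Z$, whose factors are trivial. Divide the remaining indices into maximal consecutive runs on which $y_j$ is constant.

A run at $x_0=e$ contributes a product of letters from $P$, whose length is at most their total weight. A run at $x_i$ with $i\geq1$ contributes a power of the involution $f(x_i)$, of length at most $\rho_i$. Consider the letters from $L$ that lie between such a run and the preceding run (or the beginning of the word). Their product is $x_{i'}x_i\inv$ for some $i'\neq i$, so there are at least $\rho_i$ of them. Distinct runs have been charged to disjoint sets of letters. Summing over all runs proves the claim.
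\end{proof}

\subsection{Pinning every subgroup}
We now choose the admissible sequence so that the sets $D$ of Lemma~\ref{lem:trap} come early.

\begin{prop}\label{prop:pin}
Let $P$ be as in Lemma~\ref{lem:room}. Then $P$ has a finitely generated enlargement in which it is pinned.
\end{prop}

\begin{proof}
Let $L=\BS$. For every finite symmetric $S\ni e$ in $P$, fix $t=t_S$ from Lemma~\ref{lem:trap}. There are countably many pairs $(S,n)$ with $n\geq1$. We build an admissible sequence by treating these pairs and the elements of $P$ alternately, adding finitely many terms at each step.

To treat an element $p$, append terms $e$ until the next index $k$ satisfies $R_k\geq\ell(p)$, and then append $p$.

To treat a pair $(S,n)$, let $R$ be given by Lemma~\ref{lem:trap}. Append terms $e$ until the current number $m$ of terms satisfies $R_{m+1}\geq R$. Since $R$ does not depend on $N$, we may choose $N$ after $m$. We take $N\geq1$ large enough for Lemma~\ref{lem:trap} and such that $9^N\geq m$. Append the elements of the resulting set $D$. Their indices are at most $2\cdot9^N$.

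Let $\Gamma$ be given by Proposition~\ref{prop:store} for this sequence. For each pair $(S,n)$, every element $d$ of the corresponding set $D$ satisfies
\[
|d|\leq c_0\log(2\cdot9^N+1)\leq3c_0N.
\]
Hence $(t_SS^n)^NF\se B(3c_0N)F$, so that every $S$ is confined in $\Gamma$. By Proposition~\ref{prop:confined} and Lemma~\ref{lem:basic}(i), $P$ is pinned in $\Gamma$.
\end{proof}

Here is the precise form of our main result.

\begin{thm}\label{thm:main}
Let $H$ be a countable amenable group with a length $\ell$. There are successive enlargements $H\leq G\leq\Gamma$ such that $G$ is strictly Tychonoff and $\Gamma$ is a Tychonoff group on two generators. Moreover, $\ell$ is bounded above by the word length of $\Gamma$.
\end{thm}

\begin{proof}
Alternating Lemma~\ref{lem:room} and Proposition~\ref{prop:pin}, we obtain successive enlargements
\[
H\leq P_1\leq\Gamma_1\leq P_2\leq\Gamma_2\leq\cdots
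\]
where $P_j$ satisfies (P1) and is pinned in $\Gamma_j$. Their union $G$ is an enlargement of $H$ and satisfies (P1). Every finitely generated subgroup of $G$ lies in some $P_j$ and hence is pinned in $G$. By Lemma~\ref{lem:basic}(i), $G$ is strictly Tychonoff.

Apply Proposition~\ref{prop:store} to $G$, this time with $L=\ZZ$ and any admissible sequence. We obtain an enlargement $\Gamma=\langle f,a\rangle$ on which $\ell\leq|\cdot|$. Finite powers of $G$ are strictly Tychonoff by Lemma~\ref{lem:basic}(iii), and hence so is $G^{(\ZZ)}$. In particular this normal subgroup is pinned in $\Gamma$. The quotient $\Gamma/G^{(\ZZ)}$ maps onto $\ZZ$ with locally finite kernel, so it is Tychonoff by Lemma~\ref{lem:basic}(ii)--(iv). One more application of Lemma~\ref{lem:basic}(iii) shows that $\Gamma$ is Tychonoff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:main}]
A Tychonoff group preserves a ray of positive functionals on its space of bounded functions, and that ray contains an invariant mean. Since amenability passes to subgroups, both (ii) and (iii) imply (i).

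Conversely, apply Theorem~\ref{thm:main}, taking for $\ell$ a word length of $H$ if $H$ is finitely generated and $\ell=0$ otherwise. This gives (ii) and (iii). By Lemma~\ref{lem:enlarge} and (E1), $H$ is a direct factor of its normal closure in $\Gamma$. In the finitely generated case, the inclusion is automatically Lipschitz and the inequality $\ell\leq|\cdot|$ makes it bi-Lipschitz.
\end{proof}

\section{Invariant pricings}\label{sec:pricing}
Let $V$ be an ordered vector space. For $A\se V^+$, the ideal $V_A$ consists of all $v$ such that $v$ and $-v$ are bounded above by a finite sum of elements of $A$. We use two results of Monod~\cite{Monod_pricing}, namely property (VP5) and Theorem~7 of that article.

\begin{enumerate}[label=\normalfont(M\arabic*)]
\item If $r$ is a vector pricing and $0\neq v\in V^+$, then $r(\cdot,v)$ extends to a positive linear functional on $V_v$.
\item Let $G$ act on $V$ by positive linear maps. If $V_{Gv}$ carries a non-zero invariant positive linear functional whenever $0\neq v\in V^+$, then $V$ has an invariant vector pricing.
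\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{ithm:pricing}]
Suppose that $G$ is strictly Tychonoff and consider a moderate representation on $V$. For $0\neq v\in V^+$, moderation gives $V_{Gv}=V_v$. The vector $v$ is an order unit of this space. Hence the positive functionals $J$ on $V_v$ form a compactly based cone for the weak-* topology and $\varphi(J)=J(v)$; the base is non-empty by the Hahn--Banach theorem. It is a $G$-cone for the dual action and thus contains a non-zero fixed vector. Now (M2) applies.

Conversely, let $C$ be a $G$-cone. Let $V$ be the space of restrictions to $C$ of continuous linear forms, with $g\psi=\psi\circ g\inv$. Let $V^+$ consist of zero and of the elements that are strictly positive on $C_1$. By compactness of $C_1$, this representation is moderate and $V_\varphi=V$. An invariant pricing gives, by (M1), an invariant positive functional $J$ on $V$ with $J(\varphi)=1$.

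For $\psi\in V$ and $\lambda>\max_{C_1}\psi$ we have $\lambda\varphi-\psi\in V^+$. It follows that $J(\psi)\leq\max_{C_1}\psi$. The evaluations at points of $C_1$ form a weak-* compact convex set, so the separation theorem shows that $J$ is the evaluation at some $x\in C_1$. Since $J$ is invariant and continuous linear forms separate points, $x$ is fixed.

The second assertion now follows from Theorem~\ref{ithm:main}.
\end{proof}

\section{Complexity}\label{sec:Borel}
A \textbf{tree} is a non-empty set $T$ of finite sequences of natural numbers that is closed under taking initial segments. It is \textbf{well-founded} if it has no infinite branch. The well-founded trees do not form an analytic subset of the Polish space of all trees~\cite[27.1]{Kechris}. Since Borel preimages of analytic sets are analytic, Theorem~\ref{ithm:Borel} follows from the next statement.

\begin{prop}
There is a Borel map $T\mapsto G_T$ from trees to marked solvable groups of derived length at most three such that $G_T$ is Tychonoff if and only if $T$ is well-founded.
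\end{prop}

\begin{proof}
Let $M_T$ be the free abelian group with basis $(u_s)_{s\in T}$, and put $u_s=0$ for finite sequences $s\notin T$. Let $\Delta=M_T\rtimes\{\pm1\}$ and $\epsilon=(0,-1)\in\Delta$. Write $si$ for the sequence $s$ followed by $i$, and fix an injection $j$ from the set of all finite sequences to $\NN$. For every $s$ and every $k\geq1$, set
\[
v_{s,k}=k^3\Big(u_s-\sum_{i<k}u_{si}\Big),\qquad q_{s,k}=4^{j(s)}(2k+1)^2.
\]
The numbers $q_{s,k}$ are pairwise distinct squares. Define an involution $f_s\in\Delta^\ZZ$ by $f_s(q_{s,k})=(v_{s,k},-1)$, all its other values being trivial. Let
\[
G_T\leq\Delta^\ZZ\rtimes\ZZ
\]
be generated by the shift $a$, all $f_s$, and the elements $\epsilon$ and $u_s$ of the factor at $0$. This marked group is solvable of derived length at most three.

The group $G_T$ is obtained from the group of the full tree by setting $u_s=0$, in every coordinate, for all $s\notin T$. The triviality of a given word is therefore a closed condition on $T$, and $T\mapsto G_T$ is Borel.

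\smallskip
Suppose first that $T$ is well-founded. Consider the abelian normal subgroup $W=M_T^{(\ZZ)}$. The supports of two distinct elements of the form $a^mf_sa^{-m}$ have finite intersection, because a non-zero integer is a difference of two squares in only finitely many ways. These involutions thus commute modulo $\Delta^{(\ZZ)}$. As $\Delta^{(\ZZ)}/W$ has exponent two, $G_T/W$ maps onto $\ZZ$ with locally finite kernel. By Lemma~\ref{lem:basic}, it suffices to show that $W$ is pinned in $G_T$.

In any $G_T$-cone, Lemma~\ref{lem:basic}(iv) provides $x\in C_1$ and a homomorphism $\chi\colon W\to\RR$ with $wx=\exp(\chi(w))\,x$. In particular,
\[
|\chi(w)|\leq\log\max\big(\|w\|,\|w\inv\|\big).
\]
Fix $s$ and $m\in\ZZ$, and let $\chi_m$ be the restriction of $\chi$ to the factor at $m$. The commutator
\[
\big[a^{m-q_{s,k}}f_s\,a^{q_{s,k}-m},\ a^m\epsilon\,a^{-m}\big]
\]
is the element $2v_{s,k}$ of that factor. It is a word of length $O(k^2)$ in the three elements $a,f_s,\epsilon$. By submultiplicativity, $\chi_m(v_{s,k})=O(k^2)$. Dividing by $k^3$, we obtain
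\[
\chi_m(u_s)=\lim_{k\to\infty}\sum_{i<k}\chi_m(u_{si}).
\]
Thus $\chi_m(u_s)\neq0$ implies $\chi_m(u_{si})\neq0$ for some $i$, and then $si\in T$. Iterating would produce an infinite branch. Hence $\chi=0$ and $x$ is fixed by $W$.

\smallskip
Suppose now that $T$ has an infinite branch. Define $\chi\colon M_T\to\ZZ$ by $\chi(u_s)=1$ for $s$ on the branch and $\chi(u_s)=0$ otherwise. For each $s$ we have $\chi(v_{s,k})=0$ when $k$ is large. It follows that every element $g=(w_m,\epsilon_m)_{m\in\ZZ}\cdot a^i$ of $G_T$ satisfies $\chi(w_m)=0$ for all but finitely many $m$. Therefore the formulas
\[
(g\omega)_m=\epsilon_m\,\omega_{m-i},\qquad\Omega(g,\omega)=\sum_{m\in\ZZ}\chi(w_m)\,(g\omega)_m
\]
define an action of $G_T$ on $\{\pm1\}^\ZZ$ and a continuous cocycle. Consider the cone of measures from Example~\ref{exam:measures}. The element $a^mu_\varnothing a^{-m}$ acts on it by multiplication with $\exp(\omega_m)$. If a measure spans an invariant ray, then every coordinate $\omega_m$ is almost everywhere constant, so the measure is concentrated at one point. But $\epsilon$ moves every point. Hence $G_T$ is not Tychonoff.
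\end{proof}

\end{document}
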